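\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title{Effective very ampleness for spanned vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an ample and globally generated vector bundle of rank $r$ on a smooth projective $n$-fold $X$, and put $\rho=\min\{n,r\}$. We prove that $K_X+m\det E$ is very ample for $m>n/\rho+\log\rho+1$. The same bound holds for klt pairs, and there is a version for higher jets. This determines the optimal constant in the vector bundle form of Fujita's very ampleness problem up to an additive error $O(\log r)$. We do not determine the constant exactly.
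\end{abstract}

\tableofcontents

\section{Introduction}

Our main result is a bound of Fujita type that improves as the rank of a vector bundle grows. All varieties are defined over $\mathbb C$. For positive integers $n$ and $r$ we put $\rho=\min\{n,r\}$ and
$$
\sigma(n,r)=\sum_{k=1}^n\frac1{\min\{k,r\}}
=\frac n\rho+\sum_{k=2}^{\rho}\frac1k\leq\frac n\rho+\log\rho .
$$

\begin{thm}[Very ampleness theorem]\label{main}
Let $(X,B)$ be a projective klt pair of dimension $n\geq1$, and let $E$ be an ample and globally generated vector bundle of rank $r$ on $X$. Let $D$ be a Cartier divisor and $s\geq0$ an integer. Assume that
$$
D-(K_X+B)-t\det E
$$
is nef for some real number $t>\sigma(n,r)+s$. Then $D$ is $s$-jet ample. In particular, $|D|$ is free if $t>\sigma(n,r)$, and $D$ is very ample if $t>\sigma(n,r)+1$.
\end{thm}

When the rank is large, the bound is logarithmic in the dimension.

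\begin{cor}[Bundles of large rank]\label{large}
Let $X$ be a smooth projective $n$-fold and $E$ an ample and globally generated vector bundle of rank at least $n$. Then $K_X+m\det E$ is very ample for every integer $m>\log n+2$.
\end{cor}

Let $m(n,r)$ be the least positive integer such that $K_X+m\det E$ is very ample for every $m\geq m(n,r)$, every smooth projective $n$-fold $X$, and every ample and globally generated bundle $E$ of rank $r$ on $X$.

\begin{cor}[The optimal constant]\label{optimal}
For $1\leq r\leq n$ we have
$$
\frac{n+2}r\leq m(n,r)\leq\frac nr+\log r+2 .
$$
Hence $m(n,r)=(1+o(1))\,n/r$ whenever $r\log(2r)=o(n)$.
\end{cor}

Fujita conjectured in \cite{fujita} that $K_X+(n+1)L$ is free and $K_X+(n+2)L$ is very ample for every ample divisor $L$ on a smooth projective $n$-fold. For freeness, Han proved a linear bound \cite{han}, and a proof of the conjectured bound was announced in \cite{openai}. The very ampleness conjecture is open (see \cite{dao}). It holds when $|L|$ is free, by Castelnuovo--Mumford regularity \cite[Example 1.8.23]{laz}.

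In the vector bundle form of the problem, $\det E$ should count as $r$ ample line bundles. This is true for nefness of adjoint bundles \cite{yz}. For very ampleness it predicts $m(n,r)=\lceil(n+2)/r\rceil$. Surfaces were studied by Lanteri and Maeda \cite{lm}, and very ample bundles by Beltrametti, Schneider and Sommese \cite{bss}. In general, the best earlier bound that we know is $m(n,r)\leq n+2$. It comes from applying the regularity argument to $\det E$, so it does not see the rank. The results on freeness quoted above do not give separation of tangent vectors.

Theorem \ref{main} gives the predicted leading term $n/r$ in every dimension. It falls short of the predicted value by a term of size $\log\rho+O(1)$. In particular, we do not prove that $K_X+\det E$ is very ample when $r\geq n+2$.

The proof combines several known ideas. We use linear systems with increasing multiplicity at a point and control the dimensions of their base loci, as with Demailly's jumping values \cite{demailly} and the successive minima of Ambro and Ito \cite{ai}. We measure progress by a variant of the local discrepancy of Helmke \cite{helmke} and Ein \cite{ein}. At each jump of a multiplier ideal we restrict to the whole reducible divisor that causes the jump, without tie-breaking, as Ambro \cite{ambro} and Fujino \cite{fujino} do for unions of lc centers. We need no bound on the multiplicities of the base loci.

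Section \ref{sec2} recalls multiplier ideals and proves a division lemma. Section \ref{sec3} deduces a criterion for the separation of jets. In Section \ref{sec4} we construct the required ideals from minors of sections of $E$. Section \ref{sec5} proves Theorem \ref{main} and its corollaries.

\begin{notation}
A pair $(X,B)$ consists of a normal variety and an effective $\mathbb Q$-divisor such that $K_X+B$ is $\mathbb Q$-Cartier. We write $V(\fb)$ for the zero set of an ideal sheaf $\fb$. The projective bundle $\mathbb P(E)$ parametrizes one-dimensional quotients, and $E(y)$ is the fiber of $E$ at $y$.

A Cartier divisor $D$ is \emph{$s$-jet ample} if
$$
H^0(X,\OO_X(D))\to H^0\bigl(X,\OO_X(D)\otimes\OO_X/\fm_{x_1}^{a_1}\cdots\fm_{x_l}^{a_l}\bigr)
$$
is surjective for all distinct closed points $x_i$ and all positive integers $a_i$ with $\sum a_i=s+1$. For $s=0$ this is freeness, and for $s=1$ it is very ampleness.
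\end{notation}

\section{On multiplier ideals}\label{sec2}

We fix a projective klt pair $(X,B)$ of dimension $n\geq1$. A \emph{formal product} is an expression $\fa=\prod\fa_i^{c_i}$ with finitely many non-zero ideal sheaves $\fa_i$ and real numbers $c_i\geq0$. Take a log resolution $\mu:Y\to X$ of $(X,B)$ and the $\fa_i$, and write
$$
K_Y+B_Y=\mu^*(K_X+B),\qquad\fa_i\OO_Y=\OO_Y(-A_i),\qquad A=\sum c_iA_i .
$$
The multiplier ideal of $\fa$ is
$$
\J(\fa)=\mu_*\OO_Y(-\lfloor B_Y+A\rfloor).
$$
Since $(X,B)$ is klt, $\J(\OO_X)=\OO_X$. The ideal $\J(\fa)$ decreases when $A$ increases, and it does not change when the exponents are increased by a sufficiently small amount.

We use the following consequences of the Kawamata--Viehweg vanishing theorem. See \cite[Section 9.4]{laz}.

\begin{thm}[Local vanishing and Nadel vanishing]\label{van}
With the above notation, the following hold.
\begin{itemize}
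\item[(i)] $R^i\mu_*\OO_Y(-\lfloor B_Y+A\rfloor)=0$ for every $i>0$.
\item[(ii)] Let $L$ and $D$ be Cartier divisors. Assume that every $\OO_X(L)\otimes\fa_i$ is globally generated and that $D-(K_X+B)-(\sum c_i)L$ is ample. Then $H^1(X,\OO_X(D)\otimes\J(\fa))=0$.
\end{itemize}
\end{thm}

In the rest of this section, $S\subset X$ is a non-empty finite set and $\fm$ is its reduced ideal sheaf. We assume that $\mu$ also resolves $\fm$, and we write $\fm\OO_Y=\OO_Y(-F)$. The next lemma is the Koszul argument from the algebraic proof of Skoda's theorem \cite[Section 9.6]{laz}.

\begin{lem}\label{koszul}
Let $T$ be either $Y$ or a reduced divisor on $Y$. Let $N$ be a Cartier divisor on $Y$, and put $\mathcal N_j=\OO_T(N-jF)$. Assume that $R^i\mu_*\mathcal N_j=0$ for all $i>0$ and $j\geq0$. Let $y_1,\dots,y_d$ be sections of $\fm$ on an open set $U$ which generate $\OO_T(-F)$ over $U$. Then, on $U$,
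$$
\mu_*\mathcal N_j=\sum_{i=1}^dy_i\cdot\mu_*\mathcal N_{j-1}\qquad\text{for every }j\geq d .
$$
\end{lem}

\begin{proof}
The Koszul complex
$$
0\to\mathcal N_{j-d}\to\cdots\to\mathcal N_{j-2}^{\oplus\binom d2}\to\mathcal N_{j-1}^{\oplus d}\to\mathcal N_j\to0
$$
is exact over $U$. All of its terms are $\mu_*$-acyclic, so it remains exact after applying $\mu_*$.
\end{proof}

\begin{lem}[Skoda]\label{skoda}
We have $\J(\fm^{n+s})\subset\fm^{s+1}$ for every integer $s\geq0$.
\end{lem}

\begin{proof}
Near a point of $S$, choose generators $y_1,\dots,y_n$ of a reduction of $\fm$. They generate $\OO_Y(-F)$. Lemma \ref{koszul}, with $T=Y$ and $N=-\lfloor B_Y\rfloor$, gives $\J(\fm^j)\subset\fm\J(\fm^{j-1})$ for $j\geq n$. We apply this for $j=n+s,\dots,n$.
\end{proof}

Across a jump of multiplier ideals, the dimension of $X$ in this statement can be replaced by the dimension of the locus where the jump occurs.

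\begin{lem}[Division lemma]\label{division}
Let $\fa$ be a formal product and $\fb$ a non-zero ideal with $\dim V(\fb)\leq d$, where $d\geq1$. Let $s\geq0$ be an integer and let $\gamma,\delta>0$. Then there is $\varepsilon$ with $0<\varepsilon<\gamma$ such that
$$
\J(\fa\,\fb^{\gamma-\varepsilon}\fm^{d+s+\delta})\subset\J(\fa\,\fb^{\gamma})+\fm^{s+1}.
$$
\end{lem}

\begin{proof}
We choose $\mu$ so that it also resolves $\fb$, and write $\fb\OO_Y=\OO_Y(-G)$. Put
$$
\Theta=B_Y+A+\gamma G+\delta F .
$$
Decreasing $\delta$ makes the assertion stronger. So we may assume that no component of $F$ has an integral coefficient in $\Theta$.

Let $T$ be the sum of those components of $G$ whose coefficients in $\Theta$ are integers. No component of $T$ lies in $F$. We fix $\varepsilon\in(0,\gamma)$ so small that
$$
\lfloor\Theta-\varepsilon G\rfloor=\lfloor\Theta\rfloor-T ,
$$
and we put $N=-\lfloor\Theta-\varepsilon G\rfloor$. For integers $j\geq0$, set
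$$
J_j=\J(\fa\,\fb^{\gamma-\varepsilon}\fm^{j+\delta}),\qquad J'_j=\J(\fa\,\fb^{\gamma}\fm^{j+\delta}).
$$
Consider the exact sequence
$$
0\to\OO_Y(N-jF-T)\to\OO_Y(N-jF)\to\OO_T(N-jF)\to0 .
$$
Its first two terms have direct images $J_j'$ and $J_j$. They have no higher direct images, by Theorem \ref{van} (i). Hence the third term has no higher direct images either, and
\begin{equation}\label{quot}
\mu_*\OO_T(N-jF)=J_j/J'_j .
\end{equation}

The desired inclusion is trivial outside $S$, so we work near a point $x\in S$. If $x\notin V(\fb)$, then $J_j=J'_j$ near $x$ and we are done.

Otherwise, let $\mathfrak p$ be the radical of $\fb$. The local ring $\OO_{X,x}/\mathfrak p_x$ has dimension at most $d$, so its maximal ideal has a reduction with $d$ generators. Thus, near $x$, there are $y_1,\dots,y_d\in\fm$ and an integer $e\geq0$ with
$$
\fm^{e+1}\subset(y_1,\dots,y_d)\fm^e+\mathfrak p .
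$$
Let $T_i$ be a component of $T$. We have $\mathfrak p\OO_{T_i}=0$ because $\mu(T_i)\subset V(\fb)$. Since $T_i\not\subset F$, the ideal $\fm\OO_{T_i}$ is invertible and equals $\OO_{T_i}(-F)$. Pulling back the above inclusion and cancelling $\fm^e\OO_{T_i}$, we obtain
$$
(y_1,\dots,y_d)\OO_{T_i}=\OO_{T_i}(-F).
$$
So $y_1,\dots,y_d$, viewed as sections of $\OO_Y(-F)$, have no common zero on $T$ over a neighborhood of $x$.

Lemma \ref{koszul} and \eqref{quot} now give $J_j\subset\fm J_{j-1}+J'_j$ for $j\geq d$. Each $J'_j$ is contained in $\J(\fa\,\fb^\gamma)$. Applying these inclusions for $j=d+s,\dots,d$, we get
$$
J_{d+s}\subset\fm^{s+1}J_{d-1}+\J(\fa\,\fb^\gamma),
$$
which proves the lemma.
\end{proof}

\section{Separation theorem}\label{sec3}

This section contains the main step. We follow one linear functional on jets through a sequence of multiplier ideals, and each time we stop just before it vanishes.

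\begin{thm}\label{criterion}
Let $(X,B)$ be a projective klt pair of dimension $n\geq1$, let $L$ be an ample Cartier divisor, and let $\fm$ be the reduced ideal of a non-empty finite set. Let $1\leq\tau_1\leq\cdots\leq\tau_n$ be integers. Assume that for $1\leq k\leq n$ there is an ideal $\fb_k$ such that
\begin{itemize}
\item[(a)] $\OO_X(L)\otimes\fb_k$ is globally generated,
\item[(b)] $\dim V(\fb_k)\leq k-1$,
\item[(c)] $\fb_k\subset\fm^{\tau_k}$.
\end{itemize}
Let $s\geq0$ be an integer and $D$ a Cartier divisor. Assume that $D-(K_X+B)-tL$ is nef for some
$$
t>\frac s{\tau_1}+\sum_{k=1}^n\frac1{\tau_k}.
$$
Then $H^0(X,\OO_X(D))\to H^0(X,\OO_X(D)\otimes\OO_X/\fm^{s+1})$ is surjective.
\end{thm}

\begin{proof}
We trivialize $\OO_X(D)$ at the points of $V(\fm)$ and identify the target with $R=H^0(X,\OO_X/\fm^{s+1})$. Suppose that the map is not surjective. Then some non-zero linear map $\lambda:R\to\mathbb C$ vanishes on its image. Fix $\delta>0$ with
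\begin{equation}\label{delta}
\frac{s+\delta}{\tau_1}+\sum_{k=1}^n\frac1{\tau_k}<t .
\end{equation}

We call an ideal sheaf \emph{null} if $\lambda$ vanishes on its image in $R$. Subideals and sums of null ideals are null. The ideal $\fm^{s+1}$ is null, and $\OO_X$ is not. For a formal product $\fa$, we put
$$
\beta(\fa)=\min\{u\geq0\mid\J(\fa\,\fm^u)\text{ is null}\}.
$$
By Lemma \ref{skoda} this set contains $n+s$. The minimum is attained because a small increase of $u$ does not change $\J(\fa\,\fm^u)$.

We construct formal products $\fa_{n+1},\fa_n,\dots,\fa_2$ such that $\J(\fa_k)$ is not null and such that $\beta_k=\beta(\fa_k)$ satisfies
\begin{equation}\label{upper}
\beta_k\leq k-1+s+\delta .
\end{equation}
We start with $\fa_{n+1}=\OO_X$, which has both properties.

Assume that $2\leq k\leq n$ and that $\fa_{k+1}$ has been constructed. Let $\gamma$ be the least non-negative number for which $\J(\fa_{k+1}\fb_k^\gamma)$ is null. By (c) it exists and satisfies $\tau_k\gamma\leq\beta_{k+1}$. It is positive because $\J(\fa_{k+1})$ is not null. We apply Lemma \ref{division} to $\fa_{k+1}$ and $\fb_k$ with $d=k-1$. With the resulting $\varepsilon$, we put
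$$
c_k=\gamma-\varepsilon,\qquad\fa_k=\fa_{k+1}\fb_k^{c_k}.
$$
Since $c_k<\gamma$, the ideal $\J(\fa_k)$ is not null. The lemma shows that $\J(\fa_k\fm^{k-1+s+\delta})$ is null, which is \eqref{upper}. Moreover, (c) gives
$$
\J\bigl(\fa_k\,\fm^{\beta_{k+1}-\tau_kc_k}\bigr)\subset\J\bigl(\fa_{k+1}\fm^{\beta_{k+1}}\bigr),
$$
and the right-hand side is null. Therefore
\begin{equation}\label{cost}
c_k\leq\frac{\beta_{k+1}-\beta_k}{\tau_k}.
\end{equation}
This completes the construction.

Next we put $c_1=\beta_2/\tau_1$ and $\fa_1=\fa_2\fb_1^{c_1}$. By (c), the ideal $\J(\fa_1)$ is null. With $\beta_1=0$, inequality \eqref{cost} also holds for $k=1$. Summation by parts gives
$$
\sum_{k=1}^nc_k\leq\frac{\beta_{n+1}}{\tau_n}+\sum_{k=2}^n\beta_k\Bigl(\frac1{\tau_{k-1}}-\frac1{\tau_k}\Bigr).
$$
All the coefficients of the $\beta_k$ are non-negative. So \eqref{upper} and \eqref{delta} imply
$$
\sum_{k=1}^nc_k\leq\frac{1+s+\delta}{\tau_1}+\sum_{k=2}^n\frac1{\tau_k}<t .
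$$

Put $J=\J(\fa_2)$ and $J'=\J(\fa_1)$. We have $\fa_1=\prod_k\fb_k^{c_k}$, and $D-(K_X+B)-(\sum c_k)L$ is ample. By (a) and Theorem \ref{van} (ii), we get $H^1(X,\OO_X(D)\otimes J')=0$. Hence
$$
H^0(X,\OO_X(D)\otimes J)\to H^0(X,\OO_X(D)\otimes J/J')
$$
is surjective.

The sheaf $J/J'$ is supported on the finite set $V(\fb_1)$. Since $J'$ is null and $J$ is not, $\lambda$ induces a non-zero functional on $H^0(X,\OO_X(D)\otimes J/J')$. Thus $\lambda$ is non-zero on some global section of $\OO_X(D)$. This contradicts the choice of $\lambda$.
\end{proof}

\section{Ideals of minors}\label{sec4}

Let $X$ be a projective variety of dimension $n\geq1$ and $E$ an ample and globally generated vector bundle of rank $r$. We put
$$
L=\det E,\qquad W=H^0(X,E),\qquad W_x=\ker(W\to E(x)).
$$
The surjection $W\otimes\OO_X\to E$ defines a morphism $g$ from $X$ to a Grassmannian, and $L$ is the pull-back of the Pl\"ucker line bundle. Since $L$ is ample, $g$ is finite. We have $g(x)=g(y)$ if and only if $W_x=W_y$.

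\begin{lem}\label{rank}
Fix $x\in X$. For $0\leq j\leq r-1$, put
$$
Z_j=\{y\in X\mid\operatorname{rank}(W_x\to E(y))\leq j\}.
$$
Then $\dim Z_j\leq j$.
\end{lem}

\begin{proof}
The line bundle $\OO_{\mathbb P(E)}(1)$ is ample and is generated by $W$. So it defines a finite morphism $\varphi:\mathbb P(E)\to\mathbb P(W)$. The fiber over $y$ is mapped isomorphically onto a linear subspace $\Lambda_y$ of dimension $r-1$. In particular,
$$
\dim\varphi^{-1}(\Lambda_x)\leq r-1 .
$$
A point of $\Lambda_y$ is a non-zero functional on $E(y)$, up to scale. It lies in $\Lambda_x$ exactly when it vanishes on the image of $W_x$. Thus, for $y\in Z_j$, the fiber of $\varphi^{-1}(\Lambda_x)\to X$ over $y$ has dimension at least $r-j-1\geq0$. It follows that $\dim Z_j+r-j-1\leq r-1$.
\end{proof}

\begin{lem}\label{minors}
Let $S=g^{-1}(g(x))$ and let $\fm$ be its reduced ideal. Then there are ideals $\fb_1,\dots,\fb_n$ satisfying {\em(a)}, {\em(b)} and {\em(c)} of Theorem {\em\ref{criterion}} with $\tau_k=\min\{k,r\}$.
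\end{lem}

\begin{proof}
For $k\leq\min\{n,r\}$, let $\fb_k$ be the base ideal of the sections
$$
v_1\wedge\cdots\wedge v_k\wedge w_1\wedge\cdots\wedge w_{r-k}\in H^0(X,L),\qquad v_i\in W_x,\quad w_i\in W .
$$
Condition (a) holds by definition.

Since $W$ generates $E$, all these sections vanish at $y$ if and only if the image of $W_x$ in $E(y)$ has dimension less than $k$. Hence $V(\fb_k)=Z_{k-1}$, and (b) follows from Lemma \ref{rank}.

Every $v_i$ vanishes at every point of $S$, because $W_y=W_x$ for $y\in S$. This gives $\fb_k\subset\fm^k$, which is (c).

For $r<k\leq n$ we take $\fb_k=\fb_r$.
\end{proof}

\section{Very ampleness theorem}\label{sec5}

Theorem \ref{criterion} and Lemma \ref{minors} separate jets along one fiber of $g$. Different fibers are separated by $L$ itself.

\begin{proof}[Proof of Theorem {\em\ref{main}}]
Take distinct points $x_i$ and positive integers $a_i$ with $\sum a_i=s+1$. Let $S_1,\dots,S_q$ be the fibers of $g$ that contain at least one $x_i$, and let $\fm_1,\dots,\fm_q$ be their reduced ideals. Put
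$$
e_j=\sum_{x_i\in S_j}a_i ,
$$
so that $\sum e_j=s+1$. It is enough to prove that
$$
H^0(X,\OO_X(D))\to\bigoplus_{j=1}^qH^0\bigl(X,\OO_X(D)\otimes\OO_X/\fm_j^{e_j}\bigr)
$$
is surjective. We fix $j$ and show that the image contains the $j$-th summand.

For $l\neq j$, pull back a Pl\"ucker hyperplane that contains $g(S_l)$ but not $g(S_j)$. This gives a section $u_l$ of $L$ which vanishes on $S_l$ and at no point of $S_j$. Put
$$
u=\prod_{l\neq j}u_l^{e_l},\qquad D_j=D-(s+1-e_j)L .
$$
Then $D_j-(K_X+B)-t_jL$ is nef for
$$
t_j=t-(s+1-e_j)>\sigma(n,r)+e_j-1 .
$$
By Lemma \ref{minors} and Theorem \ref{criterion}, the map
$$
H^0(X,\OO_X(D_j))\to H^0\bigl(X,\OO_X(D_j)\otimes\OO_X/\fm_j^{e_j}\bigr)
$$
is surjective. Multiplication by $u$ is an isomorphism on jets along $S_j$, and it is zero modulo $\fm_l^{e_l}$ for $l\neq j$. So the sections in $u\cdot H^0(X,\OO_X(D_j))$ map onto the $j$-th summand.
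\end{proof}

\begin{proof}[Proof of Corollary {\em\ref{large}}]
For $r\geq n$ we have $\sigma(n,r)\leq1+\log n$. Apply Theorem \ref{main} with $B=0$, $s=1$ and $t=m$.
\end{proof}

\begin{proof}[Proof of Corollary {\em\ref{optimal}}]
Theorem \ref{main} gives
$$
m(n,r)\leq\lfloor\sigma(n,r)\rfloor+2\leq\frac nr+\log r+2 .
$$
For the lower bound, take $X=\mathbb P^n$ and $E=\OO(1)^{\oplus r}$. Then $K_X+m\det E$ has degree $mr-n-1$, so it is very ample only if $mr\geq n+2$.
\end{proof}

\begin{rem}
The logarithmic term comes from the positive-dimensional loci among $Z_1,\dots,Z_{r-1}$. Suppose that $Z_{r-1}$ is finite for every $x$, as happens when $\varphi$ is injective. Then the base ideal of $\bigwedge^rW_x$ can serve as every $\fb_k$, with $\tau_k=r$. In this case Theorem \ref{criterion} separates $s$-jets at each point as soon as $t>(n+s)/r$, which is the predicted bound. We do not know whether the logarithmic term can be removed in general.
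\end{rem}

\end{document}
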